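\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Ties Reconcile Proportionality and Strategyproofness\\ in Approval-Based Committee Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proportionality and strategyproofness are known to conflict in approval-based committee voting. For rules that return a single committee, the conflict arises under weak efficiency, which only excludes candidates whom nobody approves. For rules that may return ties, compared by Kelly's extension, the known impossibility assumes Pareto efficiency. Lackner and Skowron ask whether weak efficiency suffices here as well. We show that it does not. For every number of voters, candidates, and seats, we construct an anonymous, neutral, weakly efficient, and strategyproof rule whose winning committees all satisfy two strengthenings of proportional justified representation, PJR+ and FPJR. One of its winning committees can be found in polynomial time. We also give a short proof that the impossibility with Pareto efficiency does not need the committee size to divide the number of voters.
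\end{abstract}

\section{Introduction}

Councils, boards, and shortlists can be chosen by asking each voter to mark the candidates she finds acceptable. An \emph{approval-based committee (ABC) voting rule} turns these ballots into a committee of a given size $k$. Much of the theory of such rules concerns proportionality: a large group of voters with common interests should receive a corresponding share of the seats \citep{LS23}.

Proportional rules invite free riding. A voter can drop a popular candidate from her ballot, appear underrepresented, and obtain a further seat. \citet{Pet18} proved that this is unavoidable for rules that always return one committee. If $k\ge3$ divides the number $n$ of voters, no such rule is minimally proportional, strategyproof, and weakly efficient. Most rules, however, are defined with ties. \citet{KVV20} extended the impossibility to such rules, comparing sets of committees by Kelly's extension, but they assumed Pareto efficiency in place of weak efficiency. This is a substantial assumption, since sequential Phragm\'en and the method of equal shares both violate it.

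In their list of open problems, \citet[Chapter~7]{LS23} therefore ask whether Pareto efficiency can be relaxed to weak efficiency, or whether some rule with ties is both strategyproof and proportional. They also ask for the divisibility assumption to be removed.

\paragraph{Our contribution.}
We show that such a rule exists for all parameters. The \emph{deficit rule} is anonymous, neutral, and weakly efficient, and all of its winning committees satisfy PJR+ and FPJR (Proposition~\ref{prop:rule}). These axioms are much stronger than the proportionality axiom of the two impossibility theorems. Our main result is that the rule is strategyproof under Kelly's extension (Theorem~\ref{thm:main}). To our knowledge, no strategyproof rule was previously known to satisfy even justified representation for general parameters.

One step of the proof resembles the argument by which \citet{BDLM24} show that ABC scoring rules satisfy participation. They write a score as the score of the other voters plus the deviator's own term, and they use that Kelly's extension compares every pair of committees from the two outcomes. We use a similar decomposition of the Chamberlin--Courant score. Instead of maximizing that score, we use it to measure how much money a set of candidates lacks when voters pay for the candidates they approve. Reporting truthfully then minimizes the shortfall of every set that meets the voter's ballot. The remaining work is to turn this fact about money into a fact about whole seats.

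Finally, we remove the divisibility assumption from the theorem of \citet{KVV20}. With Pareto efficiency, the axioms conflict for all $k\ge 3$ and $n\ge3$, except possibly for $(k,n)=(3,4)$ (Theorem~\ref{thm:pareto}).

\paragraph{Related Work.}
The closest papers are those of \citet{Pet18} and \citet{KVV20}. Both rely on SAT solving, and the latter also explores what becomes possible when its axioms are weakened. \citet{DDE23} prove an impossibility for party-approval elections and study manipulation by unrepresented voters only. \citet{Bot21} considers Thiele rules on party-list profiles, and \citet{SG26} trade proportionality against robustness to manipulation. Our result allows all profiles, all manipulators, and all false ballots.

Our rule builds on priceability \citep{PS20} and affordability \citep{BP24}, which let voters buy candidates from equal budgets. \citet{SV24} use maximum flows in the corresponding network to define fair fractional committees. The decomposition of the candidates that we use is of the type introduced by \citet{DM58}. The specific feature of our rule is that it tolerates a total shortfall of less than one seat.

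\section{Preliminaries}

We fix a set $N$ of $n$ voters, a set $C$ of $m$ candidates, and a committee size $k$ with $1\le k<m$. A \emph{profile} $A$ assigns a non-empty ballot $A_j\subseteq C$ to each voter $j$. We write $A_{-i}$ for the ballots of the voters other than $i$. For $X\subseteq C$, let $N_A(X)=\{j\colon A_j\cap X\neq\emptyset\}$, so that $|N_A(X)|$ is the Chamberlin--Courant score of $X$. Let $C_A=\bigcup_j A_j$ be the set of approved candidates. We abbreviate $X\cup\{c\}$ by $X+c$ and $X\setminus\{c\}$ by $X-c$.

A \emph{committee} is a set of $k$ candidates. A \emph{rule} $f$ maps each profile $A$ to a non-empty set $f(A)$ of \emph{winning} committees. It is \emph{anonymous} if it ignores the voters' names and \emph{neutral} if it commutes with renaming the candidates.

\subsection{Proportionality and Efficiency}

A rule satisfies one of the following axioms if every winning committee $W$ does so in every profile $A$.

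\paragraph{Proportionality.}
A \emph{party-list profile} is one in which any two ballots are equal or disjoint. \emph{Minimal proportionality} requires that $c\in W$ whenever $A$ is a party-list profile in which at least $n/k$ voters report $\{c\}$.

The next two axioms specify when a non-empty group $S\subseteq N$ is entitled to $|W\cap\bigcup_{j\in S}A_j|\ge\ell$, for an integer $\ell\ge1$.
\begin{itemize}
\item \emph{PJR+} \citep{BP23} demands this if $|S|\ge \ell n/k$ and all voters in $S$ approve a common candidate outside $W$.
\item \emph{FPJR} \citep{KLK25} demands this if there is a set $Y\subseteq C$ with $|S|\ge |Y|n/k$ and $|A_j\cap Y|\ge\ell$ for all $j\in S$.
\end{itemize}
Each of them implies proportional justified representation \citep{SEL17}, hence justified representation \citep{ABC17}, and hence minimal proportionality.

\paragraph{Efficiency.}
\emph{Weak efficiency} requires that $W\subseteq C_A$ or $C_A\subseteq W$. \emph{Pareto efficiency} requires that no committee $W'$ satisfies $|W'\cap A_j|\ge|W\cap A_j|$ for all voters $j$, with at least one strict inequality. Pareto efficiency implies weak efficiency.

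\subsection{Strategyproofness}

Voters evaluate a committee by the number of approved members, and they compare sets of committees by the extension of \citet{Kel77}. Let $A'$ differ from $A$ only in the ballot of voter $i$. We say that $i$ \emph{manipulates} from $A$ to $A'$ if
\[
|W'\cap A_i|\ \ge\ |W\cap A_i|\qquad\text{for all } W\in f(A)\text{ and }W'\in f(A'),
\]
and the inequality is strict for at least one pair. A rule is \emph{strategyproof} if no voter can ever manipulate. In other words, a false ballot that helps under some way of breaking ties must hurt under another.

It is not enough to return all proportional committees. Let $k=3$ and consider the profile
\[
1\times\{a,b\}\qquad 1\times\{a\}\qquad 2\times\{b\}\qquad 2\times\{c,d\}.
\]
The committees that satisfy PJR+ are $\{a,b,c\}$, $\{a,b,d\}$, and $\{b,c,d\}$. If the first voter reports $\{a\}$, only the first two remain, which is a manipulation. The rule below returns just these two committees at the truthful profile.

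\section{Results}

Section~\ref{sec:rule} defines the deficit rule and states its basic properties, whose proofs are in the appendix. Section~\ref{sec:sp} proves that it is strategyproof. Section~\ref{sec:pareto} turns to Pareto efficiency.

\subsection{The Deficit Rule}\label{sec:rule}

Give each voter a budget of $w=k/n$ and let each candidate cost $1$. For $X,P\subseteq C$, define
\[
d_A(X)=|X|-w\,|N_A(X)|\qquad\text{and}\qquad D_A(P)=\max_{X\subseteq P}d_A(X).
\]
We call $D_A(P)\ge0$ the \emph{deficit} of $P$. A \emph{payment} for $P$ lets voters pay non-negative amounts for members of $P$ that they approve, so that each voter pays at most $w$ and each candidate receives at most $1$. By the max-flow min-cut theorem,
\begin{equation}\label{eq:flow}
\text{the largest total of a payment for $P$ is }\ |P|-D_A(P).
\end{equation}

\paragraph{Stable sets.}
A candidate $c\notin P$ is \emph{blocked} at $P$ if $D_A(P+c)>D_A(P)$. The set $P$ is \emph{closed} if all candidates outside $P$ are blocked at $P$. It is \emph{stable} if it is closed and $D_A(P)<1$. A \emph{closure} of $P$ is obtained by adding, one at a time, candidates that are not blocked at the current set, until none is left. We use the same notions for $A_{-i}$, with the same value $w=k/n$.

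\begin{lemma}\label{lem:basic}
Statements (a)--(c) hold both for $A$ and for $A_{-i}$.
\begin{enumerate}
\item[(a)] Adding a candidate raises the deficit by at most $1$. If $c$ is blocked at $P$, it is blocked at every superset of $P$ that omits $c$.
\item[(b)] A closure of $P$ is closed, has the same deficit as $P$, and omits every candidate that is blocked at $P$.
\item[(c)] A set with deficit less than $1$ has at most $k$ members, each of whom is approved by some voter.
\item[(d)] If $c$ is blocked at $P$ for $A$, then it is blocked at $P$ for $A_{-i}$.
\end{enumerate}
\end{lemma}

\paragraph{Components.}
Let $Z_A$ be the set of candidates $c$ that are not blocked at $C-c$. Join two candidates in $C\setminus Z_A$ by an edge if some voter approves both. We call the connected components of this graph the \emph{components} of $A$. The \emph{quota} of a component $K$ is $q_A(K)=w|N_A(K)|$. Finally, $A$ is \emph{perfect} if some committee has deficit $0$.

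\begin{lemma}\label{lem:comp}
For every profile $A$, the following statements hold.
\begin{enumerate}
\item[(a)] Every closed set contains $Z_A$.
\item[(b)] Every component satisfies $|K|>q_A(K)$, and $|Z_A|+\sum_K q_A(K)\le k$.
\item[(c)] Every $P\subseteq C$ satisfies $\sum_K\max\{0,|P\cap K|-q_A(K)\}\le D_A(P)$.
\item[(d)] If $A$ is perfect, then all quotas are integers and $|Z_A|+\sum_K q_A(K)=k$.
\end{enumerate}
\end{lemma}

\paragraph{The rule.}
The \emph{deficit rule} returns all committees $W$ with the following three properties.
\begin{enumerate}
\item[(R1)] $W$ contains a stable set.
\item[(R2)] If $A$ is perfect, then $|W\cap K|=q_A(K)$ for every component $K$.
\item[(R3)] $W\subseteq C_A$ or $C_A\subseteq W$.
\end{enumerate}
Until Section~\ref{sec:pareto}, $f$ denotes this rule. The next lemma supplies winning committees. In particular, it shows that $f(A)\ne\emptyset$ and that every committee with deficit less than $1$ is winning.

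\begin{lemma}\label{lem:complete}
For every profile $A$, the following statements hold.
\begin{enumerate}
\item[(a)] Every set $P$ with $D_A(P)<1$ is contained in a winning committee.
\item[(b)] If $|C_A|>k$ and some stable set omits $c$, then some winning committee omits $c$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:rule}
The deficit rule is anonymous, neutral, and weakly efficient, and it satisfies PJR+ and FPJR. A winning committee can be found in polynomial time.
\end{proposition}

\subsection{Strategyproofness of the Deficit Rule}\label{sec:sp}

We need one more tool for perfect profiles. Let $W$ be a committee with $D_A(W)=0$, and let $p$ be a payment for $W$ with total $k$. Then every member of $W$ receives $1$ and every voter pays $w$. The \emph{exchange graph} of $(A,W,p)$ is the directed graph on $C$ that has an arc from $c$ to $c'$ if some voter pays a positive amount for $c$ and approves $c'$. Only members of $W$ have outgoing arcs.

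Given $T\subseteq C$, two candidates are \emph{on the same side} if both or neither belong to $T$. A path from some $t\in W$ to some $e\notin W$ is \emph{crossing} if $t$ and $e$ are not on the same side.

\begin{lemma}\label{lem:exchange}
In this situation, the following statements hold.
\begin{enumerate}
\item[(a)] If a path leads from $t\in W$ to $e\notin W$, then $D_A(W-t+e)<1$.
\item[(b)] If there is no crossing path, then every winning committee has exactly $|W\cap T|$ members in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a simple path from $t$ to $e$ and a small $\varepsilon>0$. For each arc $(c,c')$ of the path, let a voter who gives rise to it move $\varepsilon$ from $c$ to $c'$. Then cancel all payments for $t$. This yields a payment for $W-t+e$ with total $k-1+\varepsilon$, and the claim follows from \eqref{eq:flow}.

For (b), we first show that every $c\in W\setminus Z_A$ reaches a candidate outside $W$. Otherwise, the set $X$ of candidates reachable from $c$, including $c$, lies in $W$. Every voter who pays for a member of $X$ then approves only members of $X$. For any $Y\subseteq C$, the voters who pay for $Y\cap X$ have a total budget of at least $|Y\cap X|$, and they belong to $N_A(Y)$ but not to $N_A(Y\setminus X)$. Thus $d_A(Y)\le d_A(Y\setminus X)$. It follows that $D_A(C)\le D_A(C-c)$, which means that $c\in Z_A$, a contradiction.

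Hence every candidate outside $Z_A$ either lies outside $W$ or reaches a candidate outside $W$. Now fix a voter $j$ and a candidate $c$ for whom she pays a positive amount. For each $c'\in A_j\setminus Z_A$, there is an arc from $c$ to $c'$, and $c'$ equals or reaches some $e\notin W$. As no path is crossing, $c$ and $c'$ are both on the side of $e$. So all candidates in $A_j\setminus Z_A$ are on the side of $c$, and every component is contained in $T$ or disjoint from $T$. By Lemma~\ref{lem:comp}(a) and (R2), all winning committees contain $Z_A$ and have the same number of members in each component. Since $W$ is winning, the claim follows.
\end{proof}

\begin{theorem}\label{thm:main}
The deficit rule is strategyproof for all $n$, $m$, and $k$.
\end{theorem}

\begin{proof}
Suppose that voter $i$ manipulates from $A$ to $A'$. Let $T=A_i$ be her true ballot and let $u(W)=|W\cap T|$. We write $d,D$ for the functions defined by $A$, $d',D'$ for those defined by $A'$, and $d^-,D^-$ for those defined by $A_{-i}=A'_{-i}$.

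Separating the term of voter $i$ from those of the others gives
\begin{equation}\label{eq:split}
\begin{aligned}
d(X)&=d^-(X)\ \ge\ d'(X) &&\text{if } X\cap T=\emptyset,\\
d(X)&=d^-(X)-w\ \le\ d'(X) &&\text{if } X\cap T\neq\emptyset.
\end{aligned}
\end{equation}
In particular, $D'(P)\le D(P)=D^-(P)$ if $P\cap T=\emptyset$, and $D(P)\le D'(P)$ if $P\subseteq T$. Moreover, $D(P)$ and $D'(P)$ are always at least $D^-(P)-w$.

Let $L=\max\{u(W)\colon W\in f(A)\}$. By the definition of a manipulation,
\begin{equation}\label{eq:kelly}
u(W')\ge L\qquad\text{for all } W'\in f(A').
\end{equation}
If $|C_A|\le k$, then every committee in $f(A)$ contains $T$ by (R3), and $i$ cannot gain. So $|C_A|>k$. Let $O=C_A\setminus T$. These candidates are approved by voters other than $i$, so $O\subseteq C_{A'}$.

\medskip\noindent\textbf{Step 1: $L<|T|$.}
Suppose that $L=|T|$. Then all committees in $f(A')$ contain $T$. Since $|T\cup O|>k$, each of them omits a member of $O$, so (R3) gives $|C_{A'}|>k$. Since $i$ gains strictly for some pair, some $W\in f(A)$ omits a candidate $a\in T$. Let $P\subseteq W$ be stable for $A$.

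We have $D(P+a)>D(P)$, so any maximizer of $d$ among the subsets of $P+a$ contains $a$. By \eqref{eq:split},
\[
D'(P+a)\ \ge\ D(P+a)\ >\ D(P)\ \ge\ D'(P\setminus T).
\]
Start with $P\setminus T$ and add the members of $(P\cap T)+a$ one at a time. By this inequality, some addition raises $D'$. Let $a'\in T$ be the first candidate that does so. Then $a'$ is blocked for $A'$ at a set whose deficit is $D'(P\setminus T)<1$. A closure of this set is stable for $A'$ and omits $a'$. By Lemma~\ref{lem:complete}(b), some committee in $f(A')$ omits $a'$, a contradiction.

Together with Lemma~\ref{lem:complete}(a), this shows that
\begin{equation}\label{eq:cap}
|P\cap T|\le L<|T|\qquad\text{whenever } D(P)<1.
\end{equation}

\medskip\noindent\textbf{Step 2: The budget of voter $i$ can be absorbed within $T$.}
We prove the following claim. \emph{If $P$ is closed for $A_{-i}$, $D^-(P\setminus T)=0$, and $D^-(P)<1+w$, then some set $P^*$ is stable for $A$ and satisfies $P^*\setminus T=P\setminus T$.}

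Starting from $P$, add members of $T$ one at a time as long as the current set $Q$ has $D^-(Q)<w$. By Lemma~\ref{lem:basic}(a), we maintain $D^-(Q)<1+w$. Since $D^-(Q\setminus T)=0$, it follows from \eqref{eq:split} that
\[
D(Q)\le\max\{0,\,D^-(Q)-w\}<1.
\]
By \eqref{eq:cap}, $Q$ never contains all of $T$. So the process ends with a set $P^*$ for which $D^-(P^*)\ge w$ and $D(P^*)<1$. Every $c\notin P^*$ is blocked at $P^*$ for $A_{-i}$ by Lemma~\ref{lem:basic}(a). Therefore
\[
D(P^*+c)\ \ge\ D^-(P^*+c)-w\ >\ D^-(P^*)-w\ \ge\ D(P^*),
\]
and $P^*$ is stable for $A$.

\medskip\noindent\textbf{Step 3: $A'$ is perfect.}
We first find a set $V\subseteq O$ with $D^-(V)=0$ and $|V|\ge k-L$. If $A$ is perfect, take a committee $W$ with $D(W)=0$ and put $V=W\setminus T$. This set has the required properties because $W$ is winning and $W\subseteq C_A$.

If $A$ is not perfect, let $P$ be a closure of $\emptyset$ for $A_{-i}$ and put $V=P\setminus T$. Then $V\subseteq O$ and $D^-(V)=0$. Step~2 yields a stable set $P^*$ with $P^*\setminus T=V$. Extend $P^*$ to a committee by adding members of $T$ first and other members of $C_A$ afterwards. This committee is winning because (R2) does not apply. By Step~1 it does not contain $T$, so only members of $T$ were added. Hence $k-|V|\le L$.

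Now suppose that $A'$ is not perfect, and let $P'$ be a closure of $V$ for $A'$. Then $D'(P')=0$, so $|P'|<k$ and
\[
|P'\cap T|\ <\ k-|V|\ \le\ L.
\]
Extend $P'$ to a committee $W'$ by adding first members of $O$, then other members of $C_{A'}$, and then arbitrary candidates. We have $W'\in f(A')$ because (R2) does not apply. By \eqref{eq:kelly}, some member of $T$ was added, so $O\subseteq W'$. Thus $L\le u(W')\le k-|O|$.

On the other hand, every $W\in f(A)$ lies in $C_A$, so $u(W)=k-|W\cap O|\ge k-|O|$. It follows that $L=k-|O|$, that every $W\in f(A)$ contains $O$ and has $u(W)=L$, and that $V=O$. In particular, $D^-(O)=0$.

Since $i$ gains strictly for some pair, some $W''\in f(A')$ has $u(W'')>k-|O|$ and therefore omits some $o\in O$. Let $P''\subseteq W''$ be stable for $A'$. Then $D^-(P'')<1+w$, and $P''$ is closed for $A_{-i}$ by Lemma~\ref{lem:basic}(d). A candidate outside $C_A$ has no supporters in $A_{-i}$, so adding it to any set raises $D^-$ by exactly $1$. Hence $P''\cap C_A$ is also closed for $A_{-i}$. Its members outside $T$ lie in $O$, and $D^-(O)=0$, so Step~2 applies to it. We obtain a set that is stable for $A$ and omits $o$. By Lemma~\ref{lem:complete}(b), some committee in $f(A)$ omits $o$, a contradiction.

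\medskip\noindent\textbf{Step 4: Voter $i$ is indifferent between all committees in $f(A)$ and $f(A')$.}
By Step~3, there is a committee $W$ with $D'(W)=0$. Let $p$ be a payment for $W$ in $A'$ with total $k$, and put $I=W\cap T$. As $W\in f(A')$, we have $|I|\ge L$ by \eqref{eq:kelly}. As $D(I)\le D'(I)=0$, we have $|I|\le L$ by \eqref{eq:cap}. So $|I|=L<|T|$, and \eqref{eq:cap} gives
\begin{equation}\label{eq:full}
D(I+a)\ge1\qquad\text{for all } a\in T\setminus I.
\end{equation}

Under $p$, voter $i$ pays only for members of $I$. Otherwise, keep only the payments for $I$ and let $i$ spend part of her freed budget on some $a\in T\setminus I$. This is a payment for $I+a$ in $A$ whose total exceeds $|I|$, contrary to \eqref{eq:flow} and \eqref{eq:full}. Consequently, $p$ is also a payment for $W$ in $A$, and $D(W)=0$.

Let $G$ and $G'$ be the exchange graphs of $(A,W,p)$ and $(A',W,p)$. We show that neither has a crossing path.
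\begin{itemize}
\item Suppose that a path in $G$ or $G'$ leads from $t\in W\setminus T$ to $e\in T\setminus W$. As $I+e\subseteq W-t+e$, Lemma~\ref{lem:exchange}(a) gives $D(I+e)<1$ or $D'(I+e)<1$. Since $D(I+e)\le D'(I+e)$, both contradict \eqref{eq:full}.
\item Suppose that a path in $G'$ leads from $t\in I$ to $e\notin W\cup T$. By Lemma~\ref{lem:exchange}(a), the committee $W-t+e$ is in $f(A')$. It has $L-1$ members in $T$, contrary to \eqref{eq:kelly}.
\item Suppose that a path in $G$ leads from $I$ to $e\notin W\cup T$. Consider the part of it that starts at its last vertex in $T$. This vertex has an outgoing arc, so it lies in $I$. No arc of this part ends in $T$, so all its arcs arise from voters other than $i$. It is therefore a path in $G'$, which we have just excluded.
\end{itemize}
By Lemma~\ref{lem:exchange}(b), every committee in $f(A)$ and every committee in $f(A')$ has exactly $L$ members in $T$. Thus $i$ does not gain strictly for any pair, which is the final contradiction.
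\end{proof}

Together with Proposition~\ref{prop:rule}, this answers the question of \citet{LS23}.

\begin{corollary}
For all $n$, $m$, and $k$, there is an anonymous, neutral, weakly efficient, and strategyproof rule that satisfies PJR+ and FPJR. In particular, Pareto efficiency cannot be replaced by weak efficiency in the impossibility theorem of \citet{KVV20}.
\end{corollary}

\paragraph{Remark 1.}
Condition (R2) cannot be dropped. Let $k=3$ and consider the profile
\[
1\times\{a,b,c\}\qquad 2\times\{a\}\qquad 2\times\{b,c\}\qquad 1\times\{c\}\qquad 3\times\{x,y\}.
\]
The set $\{b,x\}$ is stable, so $\{b,x,y\}$ would win without (R2). Every closed set contains $x$ or $y$, so the first voter never approves more than two winners. If she reports $\{a\}$, every closed set contains $a$ and at least one of $b$ and $c$. This would be a manipulation. Condition (R2) already gives two seats to the component $\{a,b,c\}$ at the truthful profile.

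\paragraph{Remark 2.}
The deficit rule often returns many committees, and Theorem~\ref{thm:main} concerns voters who do not know how the tie will be broken. Large ties are a familiar feature of strategyproofness under Kelly's extension \citep{BBL22}. The rule also fails extended justified representation (EJR). Indeed, every committee with deficit $0$ wins, and \citet{SEL17} show that such a committee can violate EJR.

\subsection{Pareto Efficiency}\label{sec:pareto}

We now show that the conflict with Pareto efficiency does not depend on divisibility. The use of observation (i) below follows \citet[Lemma~5.2]{Pet18}.

\begin{theorem}\label{thm:pareto}
Let $m>k\ge3$, $n\ge3$, and $(k,n)\ne(3,4)$. No rule is Pareto efficient, minimally proportional, and strategyproof.
\end{theorem}

\begin{proof}
Let $r=\lceil n/k\rceil$. The assumptions give $n\ge 2r+1$. Suppose that some rule satisfies the three axioms, and fix a set $B$ of $k+1$ candidates. We only use profiles $A$ with $C_A\subseteq B$ and $|C_A|\ge k$. By Pareto efficiency, all winning committees in these profiles have the form $B-x$. A voter with ballot $B-x$ approves $k$ members of the committee $B-x$ and $k-1$ members of every other such committee. Strategyproofness thus implies two observations.
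\begin{enumerate}
\item[(i)] If $B-x$ is not winning and a voter changes her ballot away from $B-x$, then $B-x$ is still not winning.
\item[(ii)] If $B-x$ is the only winning committee and a voter changes her ballot to $B-x$, then $B-x$ is still the only winning committee.
\end{enumerate}

Fix $c\in B$. Let $A^*$ be the party-list profile in which the last $r$ voters report $\{c\}$ and all others report $B-c$. We show that $B-a$ is not winning in $A^*$ for any $a\in B-c$. Then $B-c$ is winning, which contradicts minimal proportionality.

Start with the profile in which voters $1,\dots,r$ report $\{a\}$ and all others report $B-a$. By minimal proportionality, $B-a$ is not winning. By (i), this remains true when voter $r+1$ changes her ballot to $B-c$. Now, for each $b\in B\setminus\{a,c\}$, the supporters of $b$ are the supporters of $c$ together with voter $r+1$. So $B-c$ Pareto dominates $B-b$, and $B-c$ is the only winning committee. By (ii), this remains true as voters $1,\dots,r$ change their ballots to $B-c$ one at a time.

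In particular, $B-a$ is not winning, and voters $r+2,\dots,n$ still report $B-a$. Since $n\ge2r+1$, they include the last $r$ voters. We let them change to their ballots in $A^*$ one at a time. By (i), $B-a$ is not winning in $A^*$.
\end{proof}

\section{Conclusion}

Once ties are allowed, the compatibility of proportionality and strategyproofness depends on the efficiency axiom. With Pareto efficiency, even minimal proportionality is unattainable, whether or not $k$ divides $n$. With weak efficiency, the deficit rule achieves PJR+ and FPJR for all parameters.

Our results leave open whether a strategyproof rule can satisfy EJR, and whether Kelly's extension can be replaced by one that compares more sets, such as Fishburn's. We have also not addressed the divisibility assumption in the theorem of \citet{Pet18} for rules without ties.

\appendix

\section{Proofs of Lemmas~\ref{lem:basic}, \ref{lem:comp}, and \ref{lem:complete}}

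We omit the subscript $A$ from $d$, $D$, $Z$, and $q$. Since $X\mapsto|N_A(X)|$ is a coverage function, $d$ is supermodular:
\[
d(X)+d(Y)\le d(X\cup Y)+d(X\cap Y).
\]
Applying this to maximizers $X\subseteq P$ and $Y\subseteq Q$ gives $D(P)+D(Q)\le D(P\cup Q)+D(P\cap Q)$. So $D$ is supermodular as well, and it is clearly monotone. The same holds for the functions $d^-$ and $D^-$ defined by $A_{-i}$.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) The first claim follows from $d(X)\le d(X-c)+1$. If $P\subseteq Q$ and $c\notin Q$, supermodularity gives $D(Q+c)-D(Q)\ge D(P+c)-D(P)$, which proves the second.

(b) A closure is closed and has the same deficit by definition. By (a), a blocked candidate stays blocked and is never added.

(c) The voters have a total budget of at most $k$, so $|P|-k\le d(P)\le D(P)<1$. A candidate $c$ without supporters has $d(\{c\})=1$ and cannot belong to $P$.

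The arguments for (a)--(c) apply unchanged to $A_{-i}$.

(d) Choose $X\subseteq P+c$ with $d(X)>D(P)$ and $Y\subseteq P$ with $d^-(Y)=D^-(P)$. Then
\[
d^-(X\cup Y)-d^-(Y)\ \ge\ d^-(X)-d^-(X\cap Y)\ \ge\ d(X)-d(X\cap Y)\ >\ 0.
\]
The first inequality is supermodularity. The second holds because $A_i$ meets $X$ whenever it meets $X\cap Y$. The third holds because $X\cap Y\subseteq P$. Hence $D^-(P+c)>D^-(P)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
(a) If a closed set omits $c$, then $c$ is blocked at this set. By Lemma~\ref{lem:basic}(a), it is blocked at $C-c$, so $c\notin Z$.

(b) By supermodularity, the maximizers of $d$ among all subsets of $C$ are closed under intersection. Let $U$ be the smallest one. A candidate $c$ is blocked at $C-c$ if and only if it belongs to every maximizer, so $U=C\setminus Z$. No voter approves candidates in two different components, so $d$ is additive over subsets of different components. The minimality of $U$ gives $0<d(U)-d(U\setminus K)=d(K)=|K|-q(K)$. Moreover,
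\[
m-k=d(C)\le d(U)=m-|Z|-\sum_K q(K).
\]

(c) Let $X$ be the union of the sets $P\cap K$ with $|P\cap K|>q(K)$. Each of them satisfies $d(P\cap K)\ge|P\cap K|-q(K)$. The claim follows from additivity and $d(X)\le D(P)$.

(d) Let $W$ be a committee with $D(W)=0$. By (c), $|W\cap K|\le q(K)$ for all $K$. By (b),
\[
k=|W\cap Z|+\sum_K|W\cap K|\le|Z|+\sum_K q(K)\le k,
\]
so all of these inequalities are equalities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
By passing to a closure in (a), we may start in both cases from a stable set $P$. Then $Z\subseteq P\subseteq C_A$. For each component $K$ with $|P\cap K|<\lfloor q(K)\rfloor$, add members of $K$ until there are $\lfloor q(K)\rfloor$ of them. Since $|K|>q(K)$, this is possible even if a prescribed candidate $c\notin P$ must be avoided. The added candidates are approved, because a candidate without supporters forms a component of its own with quota $0$.

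By Lemma~\ref{lem:comp}(b) and (c), the resulting set has size
\[
|Z|+\sum_K\max\{|P\cap K|,\lfloor q(K)\rfloor\}\ \le\ |Z|+\sum_K q(K)+D(P)\ <\ k+1.
\]
Extend it to a committee $W$, using members of $C_A$ first. If $|C_A|>k$, this can also be done without using $c$. The committee $W$ satisfies (R1) and (R3). If $A$ is perfect, then by Lemma~\ref{lem:comp}(d), $W$ has at least $q(K)$ members in each component $K$, and these quotas sum to $k-|Z|$. Since $Z\subseteq W$, condition (R2) holds too.
\end{proof}

\section{Proof of Proposition~\ref{prop:rule}}

Anonymity and neutrality are clear from the definition, and weak efficiency is (R3). By \eqref{eq:flow}, deficits can be computed with a maximum flow algorithm. Hence a closure of $\emptyset$, the set $Z_A$, and the components can be computed in polynomial time. The construction in the proof of Lemma~\ref{lem:complete} then gives a winning committee. It does not need to decide whether $A$ is perfect.

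For proportionality, we adapt the counting arguments that \citet{PS20} and \citet{KLK25} use for priceable committees. Let $W$ be winning and let $P\subseteq W$ be stable. Fix a payment for $P$ with the largest total, and let $b_j$ be the unspent budget of voter $j$. Then
\begin{equation}\label{eq:left}
\sum_{j\colon c\in A_j}b_j<1\qquad\text{for all } c\notin W.
\end{equation}
Otherwise, the supporters of $c$ could additionally pay $1$ for $c$, and \eqref{eq:flow} would give $D_A(P+c)\le D_A(P)$, although $P$ is closed.

Now let $S$ be a non-empty group and put $s=|W\cap\bigcup_{j\in S}A_j|$. The voters in $S$ pay for at most $s$ candidates, so
\begin{equation}\label{eq:group}
\sum_{j\in S}b_j\ \ge\ w|S|-s.
\end{equation}

\paragraph{PJR+.}
Suppose that $w|S|\ge\ell>s$ and that all voters in $S$ approve some $c\notin W$. By \eqref{eq:group}, they have at least $1$ left, contrary to \eqref{eq:left}.

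\paragraph{FPJR.}
Suppose that $w|S|\ge|Y|$, that $|A_j\cap Y|\ge\ell$ for all $j\in S$, and that $s<\ell$. Put $t=|Y\cap W\cap\bigcup_{j\in S}A_j|$, so that $t\le s<\ell\le|Y|$. Each voter in $S$ approves at least $\ell-t\ge1$ members of $Y\setminus W$. In particular, this set is non-empty, and it has at most $|Y|-t$ members. Summing \eqref{eq:left} over $c\in Y\setminus W$ and using \eqref{eq:group} gives
\[
|Y|-t\ >\ (\ell-t)(|Y|-s)\ \ge\ (\ell-t)+(|Y|-s)-1\ \ge\ |Y|-t,
\]
where the middle inequality holds because both factors are at least $1$. This contradiction completes the proof. \qed

\end{document}
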